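# Deep-water solitary waves without decay rates: dipole asymptotics and a Rellich theorem in the Kelvin wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler proved that a deep-water solitary wave has a dipole far field if the surface, two of its derivatives, and the potential decay at prescribed rates. We remove all of these assumptions for gravity-capillary waves slower than the minimum linear phase speed, and weaken them for faster waves. We also determine the dipole moment completely and obtain the optimal remainder. For three-dimensional gravity waves we prove nonexistence without assuming finite energy: decay $o(|x|^{-1/2})$ in a single wedge wider than Kelvin's forces an asymptotically flat wave to be trivial. In two dimensions we prove nonexistence of gravity waves with no decay rate or integrability assumption.

## 1. Introduction

Let $n\in\{2,3\}$, $d=n-1$ and $X=(x,z)\in\mathbb R^d\times\mathbb R$. The fluid occupies $\Omega=\{z<\eta(x)\}$, with free surface $S$ and normal $\nu=(-\nabla\eta,1)$. The velocity is $u=(u_1,\dots,u_n)=\nabla\varphi$. We write $\psi(x)=\varphi(x,\eta(x))$, $\eta_j=\partial_j\eta$ and $\psi_j=\partial_j\psi$. Fix $g,c>0$ and $\sigma\ge0$. A wave travelling with velocity $ce_1$ satisfies

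$$
\begin{gathered}
\Delta\varphi=0\ \text{ in }\Omega,\qquad u\cdot\nu=-c\eta_1\ \text{ on }S,\\
cu_1-\tfrac12|u|^2=g\eta-\sigma\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\ \text{ on }S.
\end{gathered}\tag{1}
$$

Solutions are classical: $\eta\in C^2$ and $\varphi\in C^2(\overline\Omega)$, with no uniform bounds assumed. A **solitary wave** is a solution with $\eta\to0$ and $u\to0$ at infinity. It is **trivial** if $\eta\equiv0$ and $u\equiv0$. We put $\mathcal K=\frac12\int_\Omega|u|^2$, $\omega_2=2\pi$ and $\omega_3=4\pi$.

### Previous results

*Asymptotics.* Wheeler [W] assumes, for some $\varepsilon\in(0,1)$, that

$$
\varphi=o(|X|^{2-n}),\qquad \partial^\alpha\eta=O\big(|x|^{-(n-1+|\alpha|+\varepsilon)}\big)\quad(|\alpha|\le2).\tag{2}
$$

He proves that $\varphi=p\cdot X/|X|^n+O(|X|^{1-n-\varepsilon})$ for a horizontal vector $p$. He obtains corresponding formulas for $u$ and $\eta$ with remainder $O(|X|^{-n-\varepsilon})$. He also shows that $\int\eta=0$ and expresses $p_1$ through $\mathcal K$. The transverse component of $p$ is left undetermined.

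Chen, Walsh and Wheeler [CWW] allow localized vorticity and drop the decay condition on second derivatives, but still assume algebraic rates of the same kind. For $n=2$, Sun [S] showed that decay $O(|x|^{-1-\varepsilon})$ improves to $O(|x|^{-2})$. For sufficiently strong surface tension he needs only $O(|x|^{-\varepsilon})$.

*Nonexistence for $\sigma=0$.* Craig [C] excluded waves of one sign. For $n=2$, Hur [H] excluded waves with decay $O(|x|^{-1-\varepsilon})$. Ifrim and Tataru [IT] excluded waves with $\eta'\in\dot B^{1/2}_{2,1}$ and $u|_S\in\dot H^1$. For $n=3$, Lokharu and Nilsson [LN] recently excluded waves with $\eta\in H^1\cap W^{1,\infty}$ and $\varphi\in L^\infty\cap H^1(\Omega)$.

### New results

**Theorem 1.** *Consider a solitary wave with $\sigma>0$ and $n\in\{2,3\}$. Suppose that either*

- *(a) $c^4<4g\sigma$, or*
- *(b) $c^4>4g\sigma$ and $\eta=O(|x|^{-1-\varepsilon})$ for some $\varepsilon>0$.*

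*Then $\mathcal K<\infty$ and $\int\eta\,dx=0$. After adding a constant to $\varphi$,*

$$
\begin{aligned}
\varphi&=-\frac{4\mathcal K}{c\,\omega_n}\frac{x_1}{|X|^n}+O(|X|^{-n}),\\
u&=-\frac{4\mathcal K}{c\,\omega_n}\nabla\frac{x_1}{|X|^n}+O(|X|^{-n-1}),\\
\eta&=\frac{4\mathcal K}{g\,\omega_n}\,\frac{nx_1^2-|x|^2}{|x|^{n+2}}+O(|x|^{-n-1}).
\end{aligned}\tag{3}
$$

*The remainder for $u$ is $o(|X|^{-n-1})$ only if the wave is trivial.*

Range (a) is where the waves of [IK] and [BGW] are constructed, and there (2) is removed entirely. In range (b) nothing is assumed about $\varphi$ or the derivatives of $\eta$, and for $n=3$ the exponent drops from $2+\varepsilon$ to $1+\varepsilon$. In both ranges the dipole is shown to be antiparallel to the wave velocity, with no symmetry assumption.

**Theorem 2.** *Consider a solitary wave with $\sigma=0$, $n=3$ and $\nabla\eta\to0$ at infinity. Let $\kappa>1/\sqrt8$ and*
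$$W_R^\pm=\{x:\ R<\pm x_1<2R,\ |x_2|<\kappa|x_1|\}.$$
*If, for one choice of sign,*

$$
\liminf_{R\to\infty}\frac1R\int_{W_R^\pm}\eta^2\,dx=0,\tag{4}
$$

*then the wave is trivial.*

In particular it suffices that $\eta=o(|x|^{-1/2})$, or that $\eta\in L^4$, in one of the two wedges. No rate is assumed outside that wedge, and the energy is not assumed finite. The angle $\arctan(1/\sqrt8)=\arcsin(1/3)$ is Kelvin's ship-wave angle. Proposition 8 below, which does not require $\nabla\eta\to0$, also contains the deep-water nonexistence statement of [LN].

Both constants in Theorem 2 are optimal for the linearized problem. That problem has the solutions
$$\varphi=\operatorname{Re}\int A(\tau)e^{ik(\tau)\cdot x+|k(\tau)|z}\,d\tau,\qquad k(\tau)=gc^{-2}\sqrt{1+\tau^2}\,(1,\tau).$$
The phase is stationary where $x_2/x_1=-\tau/(1+2\tau^2)$. For $A\in C_c^\infty((0,1/\sqrt2))$ the surface is $O(|x|^{-1/2})$. Given $\kappa<1/\sqrt8$, it decays rapidly in $|x_2|\le\kappa|x_1|$ if $A$ is supported close enough to $1/\sqrt2$.

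**Theorem 3.** *Every solitary wave with $\sigma=0$ and $n=2$ is trivial.*

We do not treat the single speed $c^4=4g\sigma$, and we do not claim that nonlinear gravity waves with decay $|x|^{-1/2}$ exist.

Below, $\langle x\rangle=(1+|x|^2)^{1/2}$, and constants may depend on the solution. We write $Z_r=\{|x|<r,\ |z|<r\}$ and $\Omega_r=\Omega\cap Z_r$. Integrals over $S$ are taken with respect to $dx$, so that $\int_\Omega\operatorname{div}V=\int_SV\cdot\nu$ for compactly supported $V$.

## 2. Preliminaries

The symmetric tensor $T=u\otimes u-\frac12|u|^2I$ is divergence free. Put $B=(cu_1-\frac12|u|^2)|_S$. Since $\psi_j=u_j+\eta_ju_n$, the kinematic condition gives

$$
(T\nu)_j=-B\eta_j+c(u_1\eta_j-u_j\eta_1)\quad(j\le d),\qquad (T\nu)_n=B-c\psi_1.\tag{5}
$$

Suppose that $\eta\in W^{1,\infty}$, and fix $h>1+4\|\eta\|_\infty$. Choose a smooth $\vartheta(z)$ equal to $1$ near $0$ and to $0$ for $z\le-h$, with $\|\vartheta'\|_\infty\|\eta\|_\infty\le\frac12$. Then $\Theta(x,z)=(x,z+\vartheta(z)\eta(x))$ is a bi-Lipschitz map of $\{z<0\}$ onto $\Omega$. Set
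$$\Phi=\varphi\circ\Theta,\qquad F=\big(\det(D\Theta)\,D\Theta^{-1}D\Theta^{-T}-I\big)\nabla\Phi.$$
The matrix in parentheses is a smooth function of $(z,\eta,\nabla\eta)$. It vanishes if $z\le-h$ or if $(\eta,\nabla\eta)=0$. For test functions $v$,
$$\int_{z<0}(\nabla\Phi+F)\cdot\nabla v=-c\int\eta_1v(x,0)\,dx.$$
Extend $\Phi,F_1,\dots,F_d$ evenly in $z$, and $F_n$ oddly. Then, on $\mathbb R^n$,
$$\Delta\Phi=\operatorname{div}\mu,\qquad \mu=2c\,\eta\,e_1\,\delta_{\{z=0\}}-F.$$
Let $\Gamma$ be the fundamental solution of $\Delta$, so that $\nabla\Gamma=X/(\omega_n|X|^n)$.

**Lemma 4.** *Suppose that $\eta\in W^{1,\infty}$, and that either $u\to0$ at infinity or $u\in L^2(\Omega)$. Then $\nabla\Phi=\nabla^2\Gamma*\mu$, in the sense that*
$$\phi*\nabla\Phi=(\phi*\nabla^2\Gamma)*\mu\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^n),$$
*with an absolutely convergent integral on the right. In particular $|u|\lesssim|z|^{-1}$ for $z\le-2h$.*

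*Proof.* The measure $\mu$ is supported in $|z|\le h$ and has uniformly bounded mass on unit balls. Also $|\phi*\nabla^2\Gamma|\lesssim\langle X\rangle^{-n}$. So the right side converges and is $O(\langle z\rangle^{-1})$. The difference of the two sides is harmonic and bounded, and tends to $0$ as $|z|\to\infty$. By Liouville's theorem it vanishes. ∎

With $\Xi=(i\xi,-|\xi|\operatorname{sgn}z)$, the Fourier transforms in $x$ are

$$
\widehat{\nabla\Gamma}=-\frac{\Xi}{2|\xi|}e^{-|\xi||z|},\qquad
\widehat{\nabla^2\Gamma}=-\frac{\Xi\otimes\Xi}{2|\xi|}e^{-|\xi||z|}+\delta(z)\,e_n\otimes e_n.\tag{6}
$$

## 3. Proof of Theorem 1

### Step 1. Uniform regularity

We use the following standard fact [M, Theorem 26.6]. Suppose that $(\Lambda,r_0)$-perimeter minimizers, with $\Lambda r_0\le1$, converge locally to such a minimizer $E$, and that boundary points of these sets converge to a point of the reduced boundary of $E$. Then the corresponding unit normals converge.

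By (1), the unit field $N(x)=\nu/|\nu|$ has bounded divergence. The divergence theorem applied to $N$ shows that $\Omega$ is a $(\Lambda,r_0)$-perimeter minimizer with $\Lambda=\|\operatorname{div}N\|_\infty$ and any $r_0$. If $|x^{(j)}|\to\infty$, the sets $\Omega-(x^{(j)},0)$ converge to a half-space, and their boundary points $(0,\eta(x^{(j)}))$ converge to $0$. Hence $\nabla\eta\to0$ at infinity.

The last equation in (1) is therefore uniformly elliptic in $\eta$, with uniformly continuous coefficients and bounded right side. Interior $W^{2,p}$ estimates give a uniform $C^{1,\alpha}$ bound on $\eta$. Schauder estimates for the Neumann problem and for the curvature equation give, with uniform bounds,
$$\eta\in C^{k,\alpha}\ \Longrightarrow\ u\in C^{k-1,\alpha}(\overline\Omega)\ \Longrightarrow\ \eta\in C^{k+1,\alpha}\qquad(k\ge1).$$
Thus all derivatives of $\eta$ and $u$ are bounded.

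For a function $f$ on $\mathbb R^d$, put $[f]_k(x)=\max_{|\alpha|\le k}\sup_{|y-x|\le1}|\partial^\alpha f(y)|$. Define
$$U_k=[\eta]_k+\sup_{-h\le z\le0}[\nabla\Phi(\cdot,z)]_k,\qquad U=U_0,\qquad K(x)=\langle x\rangle^{-n}.$$
Then $U\to0$ at infinity. Interpolation on unit balls gives

$$
U_k\lesssim_{k,\delta}U^{1-\delta}\qquad(0<\delta<1).\tag{7}
$$

Each of these local suprema is bounded at $x$ by a constant times its integral over $|y-x|<2$. We also have $K\in L^1(\mathbb R^d)$ and $K*\langle\cdot\rangle^{-s}\lesssim\langle\cdot\rangle^{-\min(s,n)}$ for $s\ge0$.

### Step 2. A convolution inequality

Say that $b\in C^\infty(\mathbb R^d\setminus\{0\})$ has *type* $j\in\{1,2\}$ if, for all $\alpha$,
$$|\partial^\alpha b|\lesssim_\alpha|\xi|^{j-|\alpha|}\quad(|\xi|\le1),\qquad|\partial^\alpha b|\lesssim_\alpha|\xi|^2\quad(|\xi|\ge1).$$
With $D=-i\nabla_x$ and $t\ge0$, we then have

$$
b(D)e^{-t|D|}f=k_t*(1-\Delta)^3f,\qquad |k_t(x)|\lesssim\langle(x,t)\rangle^{-d-j}.\tag{8}
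$$

To see this, decompose $be^{-t|\xi|}\langle\xi\rangle^{-6}$ dyadically and integrate by parts. The piece at frequency $\lambda$ has kernel $O(\lambda^{d+j}(1+\lambda|x|+\lambda t)^{-10})$ if $\lambda\le1$, and $O(\lambda^{d-4}(1+|x|+t)^{-10})$ if $\lambda\ge1$. Summing gives (8).

Formula (8) defines these operators on smooth functions with bounded derivatives. By truncation and dominated convergence, composition corresponds to multiplication of symbols.

Let $\mathcal H(z)$ be the multiplier with symbol $-\Xi\otimes\Xi\,e^{-|\xi||z|}/(2|\xi|)$. It has the form (8) with $j=1$. Lemma 4 and (6), again after truncation, give for $z<0$

$$
\nabla\Phi(\cdot,z)=2c\,\mathcal H(z)(\eta e_1)-\int_{-h}^h\mathcal H(z-s)F(\cdot,s)\,ds-F_n(\cdot,z)e_n.\tag{9}
$$

By (5), the dynamic condition reads

$$
(g-\sigma\Delta)\eta=c\psi_1+Q,\qquad Q=(T\nu)_n+\sigma\operatorname{div}\Big(\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}-\nabla\eta\Big).\tag{10}
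$$

Both $Q$ and $F$ are at least quadratic, so

$$
[Q]_k+\sup_s[F(\cdot,s)]_k\lesssim U_{k+2}^2.\tag{11}
$$

Insert $\psi_1=\partial_1\Phi(\cdot,0)$ from (9) into (10). This gives
$$m(D)\eta=G:=Q-c\int_{-h}^he_1\cdot\mathcal H(-s)F(\cdot,s)\,ds,\qquad m(\xi)=g+\sigma|\xi|^2-c^2\frac{\xi_1^2}{|\xi|}.$$

In case (a), $m\ge g+\sigma|\xi|^2-c^2|\xi|>0$, and we set $\theta=0$.

In case (b), $\Sigma=\{m=0\}$ is compact and does not contain $0$. We take $\theta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ near $\Sigma$. Note that $\nabla m\ne0$ on $\Sigma$. Indeed $\xi_1\neq0$ on $\Sigma$, so the angular derivative can vanish there only on the $\xi_1$-axis. On that axis the zeros of $g+\sigma|\xi|^2-c^2|\xi|$ are simple.

In both cases put $\eta^\sharp=\theta(D)\eta$. The symbol $(1-\theta)/m-1/g$ has type 1, so

$$
\eta=\eta^\sharp+\frac Qg+b_0(D)Q+\int_{-h}^hb_1(D,s)\cdot F(\cdot,s)\,ds,\tag{12}
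$$

where $b_0$ and $b_1(\cdot,s)$ have type 1, uniformly in $s$. Since $\eta^\sharp$ has compact spectrum, $[\eta^\sharp]_k\lesssim K*|\eta^\sharp|$. Combine (8), (9), (11), (12) and $K*K\lesssim K$, and then use (7). For all $k$ and all $\delta\in(0,1)$ we obtain

$$
U_k\lesssim_{k,\delta}K*\big(U^{2-\delta}+|\eta^\sharp|\big).\tag{13}
$$

### Step 3. Decay

We claim that for every $k$,

$$
U_k\lesssim\langle x\rangle^{-n},\qquad[\eta^\sharp]_k\lesssim\langle x\rangle^{-n-1}.\tag{14}
$$

**Case (a).** We use the standard convolution argument, as in [BL]. Here $\eta^\sharp=0$. Since $U\to0$, (13) gives $U\le C_\epsilon K+\epsilon K*U$ for every $\epsilon>0$. Choose $\epsilon$ so that $\epsilon K*K\le K/2$ and $\epsilon\|K\|_1\le1/2$. Since $U$ is bounded, iteration gives $U\le2C_\epsilon K$. Then (13) gives (14).

**Case (b).** We need a version of Agmon's division lemma [A]. Write $\|f\|_{L^2_s}=\|\langle x\rangle^sf\|_{L^2}$.

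**Lemma 5.** *Let $v\in L^2(\mathbb R^d)$ have spectrum in $\operatorname{supp}\theta$, and let $m(D)v=f$.*

1. *For $s\ge0$, $\|v\|_{L^2_s}\lesssim\|f\|_{L^2_{s+1}}$.*
2. *If $|f|\lesssim\langle x\rangle^{-q}$ with $q>n/2$, then $|v|\lesssim\langle x\rangle^{n/2-q}$.*

*Proof.* Use a finite partition of unity in $\xi$. On pieces away from $\Sigma$, division by $m$ is convolution with a Schwartz function.

Near a point of $\Sigma$, choose orthonormal coordinates in which every $\partial_jm$ is nonzero. For each $j$, locally $m$ is a nonvanishing smooth multiple of $\xi_j-\lambda(\xi')$. Here $\lambda$ is real and $\xi'$ denotes the remaining variables. The corresponding piece $v_*$ of $v$ satisfies $(D_j-\lambda(D'))v_*=f_*$, where $f_*$ is $f$ convolved with a Schwartz function.

Regard $t=x_j$ as time. The propagator is unitary on $L^2(\mathbb R^{d-1})$, which means $\mathbb C$ if $d=1$. Since $v_*\in L^2(\mathbb R^d)$,
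$$\|v_*(t)\|\le\int_{|\tau|\ge|t|}\|f_*(\tau)\|\,d\tau.$$
Hardy's inequality and summation over $j$ give (1). For (2), we have $\|f_*(\tau)\|\lesssim\langle\tau\rangle^{(d-1)/2-q}$. Bernstein's inequality then gives $|v_*(x)|\lesssim\langle x_j\rangle^{n/2-q}$ for each $j$. ∎

Because $\theta$ is supported away from $0$, (7) and (11) give, for every $N$,

$$
|m(D)\eta^\sharp|=|\theta(D)G|\lesssim\langle\cdot\rangle^{-N}*U^{2-\delta}.\tag{15}
$$

We have $[F(\cdot,s)]_k\lesssim[\eta]_{k+1}\lesssim[\eta]_0^{1-\delta}$. So hypothesis (b) and (9) give $U\lesssim\langle x\rangle^{-1-2\gamma}$ for some $\gamma>0$. In particular $U,\eta^\sharp\in L^2$, and $U^{2-\delta}\lesssim\langle x\rangle^{-1-\gamma}U$ for small $\delta$.

If $U\in L^2_s$ with $s\ge0$, then (15) and Lemma 5(1) give $\eta^\sharp\in L^2_{s+\gamma}$. Convolution with $K$ is bounded on $L^2_s$ for $0\le s<1+d/2$. This follows from Young's inequality for $s=0$ and for $d/2<s<1+d/2$, and then by interpolation. Iterating (13), we find $U\in L^2_s$ for all $s<1+d/2$. Since $U$ is a local supremum, $U\lesssim\langle x\rangle^{-s}$ for some $s>n/2$.

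Now (15), Lemma 5(2) and (13) improve this exponent $s$ to $\min\{n,(2-\delta)s-n/2\}$. For small $\delta$ we reach $n$ in finitely many steps. One more application, with $\delta=1/2$, gives $U_k\lesssim K$ for all $k$. By (11) we then have $|\theta(D)G|\lesssim\langle x\rangle^{-2n}$. Hence $[\eta^\sharp]_k\lesssim\langle x\rangle^{-3n/2}\le\langle x\rangle^{-n-1}$, which proves (14).

### Step 4. The dipole

Suppose that $[f]_k\lesssim\langle x\rangle^{-2n}$ for all $k$. We claim that

$$
\mathcal H(z)f(x)=\nabla^2\Gamma(X)\int f+O(|X|^{-n-1})\qquad(|X|\to\infty).\tag{16}
$$

Split $f$ smoothly into a part supported in $|y|\le|X|/2$ and a part supported in $|y|\ge|X|/4$. For the first part, apply the mean value theorem to $\nabla^2\Gamma(x-y,z)$ and use $\int|y||f|<\infty$. The second part contributes $O(|X|^{-2n})$ by (8), and its integral is $O(|X|^{-n-1})$. This proves (16).

If $b$ has type 2 and $[f]_6\lesssim\langle x\rangle^{-n-1}$, then (8) gives

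$$
b(D)e^{-|z||D|}f(x)=O(\langle X\rangle^{-n-1}).\tag{17}
$$

Insert (12) into (9). By (11) and (14), formula (16) applies to $Q$ and to $F(\cdot,s)$. Estimate (17) applies to the terms containing $b_0$ and $b_1$. It also applies to the term containing $\eta^\sharp$, whose spectrum avoids $0$. Therefore
$$\nabla\Phi=\nabla^2\Gamma(X)P+O(|X|^{-n-1}),\qquad P=\frac{2c}g\Big(\int Q\Big)e_1-\int_{\mathbb R^n}F.$$
The vector $P$ is horizontal because $F_n$ is odd in $z$.

By (14), undoing $\Theta$ changes this formula by $O(|X|^{-2n})$. Put $\varphi_0=P\cdot X/(\omega_n|X|^n)$. Integrating from infinity and adjusting the constant in $\varphi$, we get

$$
u=\nabla\varphi_0+O(|X|^{-n-1}),\qquad\varphi=\varphi_0+O(|X|^{-n}).\tag{18}
$$

The kernel of $(g-\sigma\Delta)^{-1}$ is integrable, decays exponentially, and has integral $1/g$. So (10) gives

$$
\eta=\frac cg\,\partial_1\varphi_0(x,0)+O(|x|^{-n-1}).\tag{19}
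$$

### Step 5. The dipole moment

We apply the divergence theorem on $\Omega_R$ and let $R\to\infty$, using (14) and (18). The identities for $\int\eta$ and $P_1$ are those of [W].

The field $Te_n$ gives $\int_S(T\nu)_n=0$. By (1) and (5), the integrand is $g\eta$ plus a divergence whose flux tends to zero. Hence $\int\eta=0$.

For $j\le d$, the field $x_ju-\varphi e_j$ is divergence free. Its flux through $S$ is
$$\lim_{R\to\infty}\int_{|x|<R}(\psi\eta_j-cx_j\eta_1)=\int\psi\eta_j.$$
The field $x_j\nabla\varphi_0-\varphi_0e_j$ is divergence free away from $0$ and tangent to $\{z=0\}$. So the flux through the rest of $\partial\Omega_R$ tends to
$$-\frac n{\omega_n}\int_{|X|=1,\ z<0}(P\cdot X)\,x_j=-\frac{P_j}2.$$
Thus $P_j=2\int\psi\eta_j$. The field $\varphi u$ gives $2\mathcal K=-c\int\psi\eta_1$. Therefore $P_1=-4\mathcal K/c$.

If $n=3$, let $Y=(-x_2,x_1,0)$. Since $T$ is symmetric, $TY$ is divergence free. So (5) gives
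$$0=-\int B\,Y\cdot\nabla\eta+c\int x_1(\psi_1\eta_2-\psi_2\eta_1).$$
By (1) and integration by parts,
$$\int B\,Y\cdot\nabla\eta=\int Y\cdot\nabla\Big(\frac g2\eta^2+\sigma\sqrt{1+|\nabla\eta|^2}\Big)=0.$$
Also $\int x_1(\psi_1\eta_2-\psi_2\eta_1)=-\int\psi\eta_2$. Hence $P_2=0$, and (18) and (19) become (3).

Finally, suppose that the remainder for $u$ is $o(|X|^{-n-1})$. On $S$ we have $\partial_z\varphi_0=O(|x|^{-2n-1})$. The kinematic condition then gives $\eta_1=o(|x|^{-n-1})$, so $\eta(te_1)=o(t^{-n})$ as $t\to\infty$. By (3), $\mathcal K=0$. Then $u\equiv0$, and the maximum principle applied to the last equation of (1) gives $\eta\equiv0$. ∎

## 4. Proof of Theorem 2

Here $n=3$, $\sigma=0$ and $B=g\eta$. The symmetry $x_1\mapsto-x_1$, $\varphi\mapsto-\varphi$ allows us to assume (4) for $W_R=W_R^+$.

We first show that the energy is finite. The method combines a momentum multiplier with local equipartition of energy, in the spirit of the two-dimensional time-dependent Morawetz estimates of [AIT].

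### 4.1. Lower-order terms

For $r\ge4h$, define
$$
\begin{aligned}
E(r)&=\int_{\Omega_r}|u|^2+g\int_{|x|<r}\eta^2,\\
\ell(r)&=r^{-2}\int_{|x|<r}\Big(g\eta^2+\int_{-2h}^{\eta(x)}|u|^2\,dz\Big)dx,\\
\mathcal D(r)&=r^{-3}\min_{k\in\mathbb R}\int_{\Omega_r}\big(|\varphi-k|^2+(1+z^2)|u|^2\big).
\end{aligned}
$$
Then $\ell(r)\le E(r)/r^2$. Also $\ell(r)\to0$, because $\eta$ and $u$ tend to zero.

**Lemma 6.** $\ \mathcal D(r)\lesssim\sum_{j\ge0}2^{-j}\ell(2^jr)$.

*Proof.* Let $\mu'=1_{\{|x|<4r\}}\mu$ and $\Phi'=\sum_i\partial_i\Gamma*\mu_i'$. The first symbol in (6) is bounded. By Plancherel's theorem and Minkowski's inequality,

$$
\sup_z\|\Phi'(\cdot,z)\|_{L^2(\mathbb R^2)}^2\lesssim r^2\ell(4r).\tag{20}
$$

For $|x|<2r$, Lemma 4 and Cauchy–Schwarz on dyadic annuli give
$$|\nabla(\Phi-\Phi')|\lesssim\sum_{j\ge3}(2^jr)^{-1}\ell(2^jr)^{1/2}.$$
Hence, for a suitable constant $k$,
$$r^{-3}\int_{\Omega_{2r}}|\varphi-k|^2\lesssim\sum_{j\ge0}2^{-j}\ell(2^jr).$$

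The part of $\int_{\Omega_r}(1+z^2)|u|^2$ above $z=-2h$ is $O(r^2\ell(r))$. For the rest, use Caccioppoli's inequality
$$\int w^2|u|^2\le4\int|\nabla w|^2|\varphi-k|^2.$$
Take $w=(-h-z)_+\chi$, where $\chi\in C_c^\infty(Z_{2r})$ equals $1$ on $Z_r$ and $|\nabla\chi|\lesssim1/r$. Then $|\nabla w|\lesssim1$, and $w\ge|z|/2$ on $Z_r\cap\{z\le-2h\}$. ∎

### 4.2. Local equipartition

For $\zeta\in C_c^\infty(\mathbb R^3)$, put
$$
\begin{aligned}
\mathcal E[\zeta]&=g\int_S\zeta^2\eta^2+\int_\Omega\zeta^2|u|^2,\\
I_1[\zeta]&=g\int_S\zeta^2\eta^2-\int_\Omega\zeta^2|u|^2,\\
I_2[\zeta]&=\int_\Omega\zeta^2(u_1^2+u_2^2-u_3^2).
\end{aligned}
$$

**Lemma 7.** *For every $\epsilon>0$ there are $C_\epsilon,R_\epsilon$ with the following property. If $r\ge4h$, $\zeta\in C_c^\infty(Z_r)$ and $|\nabla\zeta|\le M/r$, then*
$$|I_1[\zeta]|+|I_2[\zeta]|\le\epsilon\,\mathcal E[\zeta]+C_\epsilon M^2r\,\mathcal D(r)+C_\epsilon\int_{\Omega\cap\{|x|<R_\epsilon\}}\zeta^2|u|^2.$$

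*Proof.* Subtract from $\varphi$ the minimizing constant in $\mathcal D(r)$. Put $w=\zeta^2$ and $J=\int_\Omega wu_3(u_1\eta_1+u_2\eta_2)$. Apply the divergence theorem to $w\varphi u$, to $w\eta\,Te_3$, and to $w(z-\eta)Te_3$. Using (5), we obtain
$$
\begin{aligned}
\int_\Omega w|u|^2+\int_\Omega\varphi\,u\cdot\nabla w&=c\int_Sw\eta\psi_1+c\int_S\eta\psi\,(\partial_1w+\eta_1\partial_zw),\\
J+\int_\Omega\eta\,\nabla w\cdot Te_3&=g\int_Sw\eta^2-c\int_Sw\eta\psi_1,\\
-J-\tfrac12I_2+\int_\Omega(z-\eta)\nabla w\cdot Te_3&=0.
\end{aligned}
$$
Add the first two identities. We see that $I_1-J$ and $I_2+2J$ consist only of terms containing $\nabla w$.

We have $|\nabla w|\le2M|\zeta|/r$, and $\eta,\nabla\eta$ are bounded. By Young's inequality these terms total at most
$$\frac\epsilon2\,\mathcal E[\zeta]+\frac{C_\epsilon M^2}{r^2}\Big(\int_{\Omega_r}\big(\varphi^2+(1+z^2)|u|^2\big)+\int_{|x|<r}\psi^2\Big).$$
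Since $\psi^2\le2\int_{\eta-1}^\eta(\varphi^2+|u|^2)\,dz$, the large bracket is $O(r^3\mathcal D(r))$.

To bound $J$, choose $R_\epsilon$ so that $|\nabla\eta|\le\epsilon/6$ for $|x|\ge R_\epsilon$, and split the integral there. ∎

By Lemma 4, $\int_{\Omega\cap\{|x|<R_\epsilon\}}|u|^2<\infty$.

### 4.3. A multiplier adapted to the Kelvin wedge

By (5), $(T\nu)_1=-\frac g2\partial_1(\eta^2)$. So for $a\in C_c^\infty(\mathbb R^3)$,

$$
\frac g2\int_S\eta^2(\partial_1a+\eta_1\partial_za)+\int_\Omega\Big(\frac{u_2^2+u_3^2-u_1^2}2\,\partial_1a-u_1u_2\,\partial_2a-u_1u_3\,\partial_za\Big)=0.\tag{21}
$$

Choose $1/\kappa<s_1<s_0<s_2<\sqrt8$. Then choose $\lambda\in(0,1)$ with $s_2^2<4\lambda(1+\lambda)$. This is where the Kelvin angle enters. There is $\gamma>0$ such that

$$
\lambda u_1^2+(1+\lambda)u_2^2+(1-\lambda)u_3^2-s_2|u_1u_2|\ge\gamma|u|^2.\tag{22}
$$

Fix $\beta\in C_c^\infty((s_1,s_2))$ with $0\le\beta\le1$ and $\beta(s_0)=1$, and put $f(s)=\int_{-\infty}^s\beta^2$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,5/4]$ and to $0$ on $[7/4,\infty)$.

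Let $\delta,\theta\in(0,1)$ be small constants, chosen below, with $\theta$ a power of $2$. For dyadic $L$ with $4h/\theta\le L\le\theta R$, define
$$\rho=\sqrt{L^2+x_2^2+\delta^2z^2},\qquad s=\frac{x_1+s_0L}{\rho},$$
$$a=L\,f(s)\,\chi(x_1/R)^2,\qquad\zeta=(L/\rho)^{1/2}\beta(s)\,\chi(x_1/R).$$
Both $a$ and $\zeta$ have compact support, and $0\le\zeta\le1$. Differentiating gives

$$
\partial_1a=\zeta^2+\frac{2L}R\,f(s)\,(\chi\chi')(x_1/R),\qquad|\partial_2a|\le s_2\zeta^2,\qquad|\partial_za|\le3\delta\zeta^2.\tag{23}
$$

Take $\theta$ so small that $\zeta\ge1/2$ on $Z_{\theta L}$ and $(1+s_0\theta)/s_1<\kappa$.

On the support of the second term of $\partial_1a$, we have $5/4\le x_1/R\le7/4$ and $\rho\le(1+s_0\theta)x_1/s_1$. So $X/R$ lies in a fixed compact subset of $W_1\times\mathbb R$. Choose $\zeta_*\in C_c^\infty(W_1\times\mathbb R;[0,1])$ equal to $1$ on that set, and put $\zeta_R=\zeta_*(X/R)$.

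The contribution to (21) of the term $\zeta^2$ in $\partial_1a$ is exactly
$$\tfrac12I_1[\zeta]-\lambda I_2[\zeta]+\int_\Omega\zeta^2\big(\lambda u_1^2+(1+\lambda)u_2^2+(1-\lambda)u_3^2\big).$$
By (21), (22) and (23),
$$\gamma\int_\Omega\zeta^2|u|^2\le|I_1[\zeta]|+|I_2[\zeta]|+C_0\delta\,\mathcal E[\zeta]+\frac{CL}R\,\mathcal E[\zeta_R],$$
where $C_0$ depends only on $\|\nabla\eta\|_\infty$. Fix $\delta\le\gamma/(4C_0)$. Since $\mathcal E[\zeta]=2\int_\Omega\zeta^2|u|^2+I_1[\zeta]$, we obtain

$$
\mathcal E[\zeta]\lesssim|I_1[\zeta]|+|I_2[\zeta]|+\frac LR\,\mathcal E[\zeta_R].\tag{24}
$$

From now on constants are independent of $L$ and $R$, and $R$ is large. Sums over radii are dyadic, and $\Lambda$ is a large fixed constant.

*The last term of (24).* We have $\mathcal E[\zeta_R]\le2g\int_{W_R}\eta^2+|I_1[\zeta_R]|$. Apply Lemma 7 with $\epsilon=1/2$ and a dyadic radius comparable to $R$. The integral over $|x|<R_\epsilon$ vanishes for large $R$. Hence

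$$
\frac1R\,\mathcal E[\zeta_R]\lesssim\frac1R\int_{W_R}\eta^2+\sum_{R\le r\le\Lambda R}\mathcal D(r).\tag{25}
$$

*The first two terms of (24).* Take a partition of unity $\sum_{r\ge L}\pi_r^2=1$ with $\pi_r\in C_c^\infty(Z_r)$, $|\nabla\pi_r|\lesssim1/r$, and $L+|X|\approx r$ on $\operatorname{supp}\pi_r$. On $\operatorname{supp}\zeta$ we have
$$\rho\approx L+|X|\lesssim R,\qquad|\zeta|+\rho|\nabla\zeta|\lesssim(L/\rho)^{1/2}.$$
So Lemma 7 applies to $\pi_r\zeta$ with $M^2\lesssim L/r$. The quantities $\mathcal E,I_1,I_2$ are linear in $\zeta^2$. Summing over $r$ gives

$$
|I_1[\zeta]|+|I_2[\zeta]|\le\epsilon\,\mathcal E[\zeta]+C_\epsilon\Big(1+L\sum_{L\le r\le\Lambda R}\mathcal D(r)\Big).\tag{26}
$$

Insert (25) and (26) into (24), take $\epsilon$ small, and apply Lemma 6. Since $E(\theta L)\le4\mathcal E[\zeta]$,
$$\frac{E(\theta L)}L\lesssim\frac1L+\frac1R\int_{W_R}\eta^2+\sum_{t\ge L}\min\{1,R/t\}\,\ell(t).$$
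Define
$$\epsilon_R=\frac1R\int_{W_R}\eta^2+\sum_{t>\theta^2R}\min\{1,R/t\}\,\ell(t).$$
By (4) and $\ell(t)\to0$, we have $\liminf_{R\to\infty}\epsilon_R=0$. Put $r=\theta L$ and use $\ell(t)\le E(t)/t^2$. For all dyadic $r\in[4h,\theta^2R]$ we get

$$
\frac{E(r)}r\le C_1\Big(\frac1r+\epsilon_R+\sum_{r\le t\le\theta^2R}\frac1t\cdot\frac{E(t)}t\Big).\tag{27}
$$

Fix a dyadic $r\ge\max\{4h,4C_1\}$. Let $A$ be the maximum of $E(t)/t$ over dyadic $t\in[r,\theta^2R]$. Applying (27) at the maximizing radius gives $A\le C_1(1/r+\epsilon_R)+A/2$. Hence
$$E(r)\le2C_1(1+r\epsilon_R).$$
Let $R\to\infty$ along a sequence with $\epsilon_R\to0$, and then let $r\to\infty$. We conclude that $\eta\in L^2(\mathbb R^2)$ and $u\in L^2(\Omega)$.

### 4.4. Waves of finite energy

Theorem 2 now follows from the next proposition. The anisotropic identity behind it is due to Lokharu and Nilsson [LN]. We use an elongated cutoff to avoid their assumptions $\nabla\eta\in L^2$ and $\varphi\in L^2\cap L^\infty$.

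**Proposition 8.** *Let $n=3$ and $\sigma=0$. Every solution of (1) with $\eta\in L^2\cap W^{1,\infty}$ and $u\in L^2(\Omega)$ is trivial.*

*Proof.* By Lemma 4 and the argument for (20), we can normalize $\varphi$ so that $\sup_z\|\Phi(\cdot,z)\|_{L^2}<\infty$. Then

$$
\|\varphi\|_{L^2(\Omega\cap\{z>-2R\})}\lesssim R^{1/2}\qquad(R\ge h).\tag{28}
$$

Now let $\chi\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. Take $a=x_1\chi(|X|/R)$ in (21). Dominated convergence gives

$$
\int_\Omega T_{11}=\frac g2\int\eta^2.\tag{29}
$$

Next take $b=x_2\,\chi(x_1/R^4)\,\chi(x_2/R)\,\chi(z/R)$ with $R>h$, so that $\partial_zb=0$ on $S$. The field $(u_2,-u_1,0)$ is divergence free, and its product with $\nu$ is $u_1\eta_2-u_2\eta_1$. So (5) gives

$$
\int_\Omega\nabla b\cdot Te_2=\frac g2\int_S\eta^2\,\partial_2b+c\int_\Omega u_2\,\partial_1b-c\int_\Omega u_1\,\partial_2b.\tag{30}
$$

The gradients $\nabla b$ are uniformly bounded and tend pointwise to $e_2$. The functions $\partial_1b$ are bounded in $L^2$ and supported in $|x_1|\ge R^4$. Hence $\int_\Omega u_2\,\partial_1b\to0$.

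The field $u-ce_1$ is divergence free and tangent to $S$. Testing it against $\nabla(\varphi\,\partial_2b)$ gives
$$c\int_\Omega u_1\,\partial_2b=\int_\Omega|u|^2\partial_2b+\int_\Omega\varphi\,u\cdot\nabla\partial_2b-c\int_\Omega\varphi\,\partial_1\partial_2b.$$
We have $\|\nabla\partial_2b\|_{L^\infty}+\|\partial_1\partial_2b\|_{L^2}\lesssim R^{-1}$. By (28), the last two terms are $O(R^{-1/2})$. Thus (30) yields
$$\int_\Omega T_{22}=\frac g2\int\eta^2-\int_\Omega|u|^2.$$
Subtracting this from (29) gives $\int_\Omega(2u_2^2+u_3^2)=0$. So $u_2=u_3=0$. Since $u$ is curl free and divergence free, $u_1$ is constant, and therefore zero. Finally $g\eta=B=0$. ∎

## 5. Proof of Theorem 3

Here $n=2$ and $\sigma=0$. Fix $h>\|\eta\|_\infty$. We begin with an observation.

*If $v\in C^1(\overline\Omega)$ is harmonic, $\nabla v\to0$ at infinity, and $v\to0$ at infinity along $S$, then $v\to0$ at infinity in $\Omega$.*

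Indeed, $v=o(|X|)$. Let $q=(2h-z)/(x^2+(2h-z)^2)$, which is positive and harmonic in $\{z<2h\}$. Given $\epsilon>0$, there is $C_\epsilon$ with $|v|\le\epsilon+C_\epsilon q$ on $S$. The functions $(\pm v-\epsilon-C_\epsilon q)_+$, extended by zero, are subharmonic in $\{z<h\}$. They vanish on its boundary and are $o(|X|)$. By the Phragmén–Lindelöf principle they vanish identically, which proves the observation.

Define harmonic functions $\Psi$ and $H$ on $\Omega$ by
$$\nabla\Psi=(-u_2,u_1),\qquad\nabla H=\big(-u_1u_2,\ \tfrac12(u_1^2-u_2^2)\big).$$
The function $H$ is the deep-water analogue of the flow force flux function of Kozlov, Lokharu and Wheeler [KLW]. They combined that function with the maximum principle and Harnack's inequality in finite depth.

Along $S$, (1) and (5) give $d\Psi/dx=c\eta'$ and $dH/dx=-(T\nu)_1=g\eta\eta'$. We may therefore normalize so that
$$\Psi=c\eta,\qquad H=\tfrac g2\eta^2\qquad\text{on }S.$$
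By the observation, $\Psi\to0$ and $H\to0$ at infinity. Interior gradient estimates for $\Psi$ give $|u(0,z)|=o(|z|^{-1})$ as $z\to-\infty$. Integrating $\partial_zH$ from $-\infty$ then gives
$$H(0,z)=o(|z|^{-1}).$$

On the other hand, $H\ge0$ by the maximum principle. For $z<-2h$, Harnack's inequality in the disc with centre $(0,z)$ and radius $|z|-h$ gives
$$H(0,-2h)\le\frac{2|z|}h\,H(0,z).$$
The right side tends to $0$ as $z\to-\infty$. By the strong maximum principle, $H\equiv0$. Since $|\nabla H|=\frac12|u|^2$ and $H|_S=\frac g2\eta^2$, the wave is trivial. ∎

## References

[A] S. Agmon, Spectral properties of Schrödinger operators and scattering theory, *Ann. Scuola Norm. Sup. Pisa* (4) 2 (1975).

[AIT] T. Alazard, M. Ifrim, D. Tataru, A Morawetz inequality for water waves, arXiv:1806.08443.

[BGW] B. Buffoni, M. D. Groves, E. Wahlén, Fully localised three-dimensional gravity-capillary solitary waves on water of infinite depth, *J. Math. Fluid Mech.* 24 (2022), article 55.

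[BL] J. L. Bona, Y. A. Li, Decay and analyticity of solitary waves, *J. Math. Pures Appl.* 76 (1997).

[C] W. Craig, Non-existence of solitary water waves in three dimensions, *Phil. Trans. R. Soc. A* 360 (2002), 2127–2135.

[CWW] R. M. Chen, S. Walsh, M. H. Wheeler, Existence, nonexistence, and asymptotics of deep water solitary waves with localized vorticity, arXiv:1706.00147.

[H] V. M. Hur, No solitary waves exist on 2D deep water, *Nonlinearity* 25 (2012), 3301–3312.

[IK] G. Iooss, P. Kirrmann, Capillary gravity waves on the free surface of an inviscid fluid of infinite depth. Existence of solitary waves, *Arch. Ration. Mech. Anal.* 136 (1996).

[IT] M. Ifrim, D. Tataru, No solitary waves in 2D gravity and capillary waves in deep water, *Nonlinearity* 33 (2020), 5457–5476.

[KLW] V. Kozlov, E. Lokharu, M. H. Wheeler, Nonexistence of subcritical solitary waves, arXiv:2001.10447.

[LN] E. Lokharu, D. Nilsson, Nonexistence of fully localized three-dimensional solitary gravity waves, arXiv:2612.05401.

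[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[S] S. M. Sun, Some analytical properties of capillary-gravity waves in two-fluid flows of infinite depth, *Proc. R. Soc. Lond. A* 453 (1997).

[W] M. H. Wheeler, Integral and asymptotic properties of solitary waves in deep water, *Comm. Pure Appl. Math.* 71 (2018), 1941–1956; arXiv:1604.01092.
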